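\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\DeclareMathOperator\po{po}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\diag{diag}
\def\ve{\varepsilon}
\def\cZ{\mathcal{Z}}
\def\bone{\mathbf{1}}

\begin{document}

\title{Simulating Absolute Abundance Data from Compositional Counts via Reference-Adjusted Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequencing measures the relative abundances of $p$ taxa, while questions about their dependence concern absolute abundances. We show that, when the dependence is sparse, relative counts are asymptotically at least as informative as the absolute counts of any fixed number of taxa. We construct a polynomial-time procedure that turns $n$ multinomial samples into $n$ vectors whose joint law is close in total variation to that of absolute counts at asymptotically the same depth. Every estimator, test, and confidence set therefore carries over with the same asymptotic performance. No parametric model is assumed, the dependency graph is unknown, and both sampling and structural zeros are allowed. For sub-exponential abundances, graphs of degree $d$, and a depth of order $p$, it suffices that $p/d$ exceed a power of $\log(np)$, and it is necessary that $p/d$ be at least of order $\log n$. We also prove that the whole community cannot be simulated in this way, and we find the exact value of $p$ from which compositions identify all $k$-variate distributions of absolute abundances. As an application, the basis covariance matrix is estimated from raw counts at the oracle rate, with no approximation error.
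\end{abstract}

\section{Introduction}
Microbial ecologists want to know which taxa rise and fall together. The question refers to absolute abundances, but a sequencing experiment returns a number of reads that says nothing about the total microbial load. Absolute abundances can be obtained by further laboratory work, such as flow cytometry (Vandeputte et al.\ 2017), which most studies do not include. It is thus important to know what is lost without such measurements.

Let $W=(W_1,\dots,W_p)^T\in[0,\infty)^p$ be the vector of absolute abundances, or the \emph{basis} (Aitchison 2003), and write $\bar W=p^{-1}\sum_jW_j$. The composition $X$ and the observed counts $Z$ are given by
\begin{equation}\label{eq:model}
X=W/(p\bar W),\qquad Z\mid W\sim\text{Multinomial}(N,X).
\end{equation}
If $W=0$, we put $X=0$ and assign the reads arbitrarily. A zero count may be structural, when $W_j=0$, or due to sampling. We observe $n$ independent copies of $Z$.

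Friedman and Alm (2012) proposed to recover correlations of the basis by assuming that they are sparse. Cao, Lin, and Li (2019) put this idea on a rigorous footing. For a strictly positive and exactly observed composition, their composition-adjusted thresholding (COAT) method estimates a covariance matrix of $\log W$ with $d$ nonzero entries per row to within
\begin{equation}\label{eq:coat}
\sqrt{(\log p)/n}+d/p
\end{equation}
in each entry, up to a constant. It thus has the rate of an oracle that sees the basis, provided that $n\lesssim(p/d)^2\log p$. They left the direct treatment of zero counts open. He et al.\ (2021) weakened the tail conditions, and Molstad, Ekvall, and Suder (2024) analyzed a direct penalized estimator. Zhang, Wang, and Lin (2025) obtained an analogue of \eqref{eq:coat} for precision matrices and handled zeros by a perturbation analysis. Lin, Eggesb\o, and Peddada (2022) estimated nonlinear correlations after removing estimated sampling fractions. Each of these works concerns a particular parameter and a particular estimator.

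In this article, we compare the experiments themselves. Our main result is that, for any set $A$ of $k$ taxa, the relative counts can be converted into a dataset that no test can distinguish from $n$ samples of absolute counts of $A$. In the language of Le Cam (1964), the deficiency of the relative experiment tends to zero. Anything an oracle can do with the absolute counts of $A$ can then be done with \eqref{eq:model}, with the same limiting distribution and the same constants. The result is nonparametric and allows both kinds of zeros. For sub-exponential abundances, it allows $n$ to be exponentially large in a power of $p/d$, far beyond the point at which the second term in \eqref{eq:coat} dominates. Two further theorems mark the limits of this phenomenon. One gives the exact threshold for identifiability. The other shows that a logarithmic condition on $p/d$ is needed and that $A$ cannot be the whole community.

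Our construction draws on several earlier ideas. Brill, Amir, and Heller (2022) combined reference taxa with rarefaction to test for differential abundance, and Li et al.\ (2021) drew reference taxa at random. Removing bias by a Taylor expansion in which powers are replaced by products of independent estimates is a device from functional estimation (Koltchinskii and Li 2023), related to higher-order corrections for incidental parameters (Bonhomme, Jochmans, and Weidner 2024). Extrapolation of Poisson counts goes back to Good and Toulmin (1956). Hiding a few synthetic observations among real ones is the idea behind sample amplification (Axelrod et al.\ 2020, 2024). In that problem the real observations already have the desired law. Here they do not, and the synthetic ones are designed to cancel the discrepancy.

Section 2 settles identifiability. Section 3 describes the procedure, and Section 4 states its guarantees and the impossibility results. Section 5 applies them to networks and covariance matrices, and Section 6 discusses limitations. All proofs are in the Appendix.

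\section{Identifiability of the Basis Distribution}
For $A\subset\{1,\dots,p\}$, write $W_A=(W_j)_{j\in A}$. A graph on $\{1,\dots,p\}$ is a \emph{dependency graph} for $W$ if $W_U$ and $W_V$ are independent whenever $U$ and $V$ are disjoint and no edge joins them. When $\log W$ is normal, the off-diagonal support of its covariance matrix is a dependency graph. Let $\mathcal D(p,d)$ be the class of laws on $[0,\infty)^p$ that have a dependency graph of maximum degree at most $d$ and satisfy $0<EW_j<\infty$ for all $j$. The graph is not known.

The unit in which $W$ is measured can never be recovered. We therefore call $\mathcal D(p,d)$ \emph{$k$-identifiable} if, whenever two bases $W$ and $W'$ from the class give the same law of $X$, there is a constant $c>0$ such that $W'_A$ and $cW_A$ have the same law for all $A$ with $|A|\le k$.

\begin{theorem}[Identifiability]\label{thm:ident}
Let $d\ge3$ and $1\le k\le p$. The class $\mathcal D(p,d)$ is $k$-identifiable if and only if
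\[
p\ge\max\{4d+2+(-1)^d,\ k(2d-3)+5\}.
\]
\end{theorem}

Taking $k=2$, all bivariate laws are determined up to a degree of about $p/4$, and with them the network of dependent pairs. This threshold is already forced by log-normal bases, so dropping the parametric model costs nothing. By contrast, Proposition 2 of Cao et al.\ (2019), which bounds only the total number of edges, requires an average degree below one. For larger $k$ the critical degree is about $p/(2k)$, and taking $k=p$ shows that the full joint law is not identifiable over the class. For independent components, identification from ratios is a classical result of Kotlarski (1967). Evdokimov and White (2012) replaced his condition on characteristic functions by tail conditions, and Ben-Moshe (2018) allowed dependence of a known pattern.

\section{A Procedure for Simulating Absolute Counts}
From now on we fix the unit by $E\bar W=1$, and write $\lambda=N/p$ for the number of reads per taxon. Fix a set $A$ of $k$ taxa. For vectors indexed by $A$, let $|z|=\sum_jz_j$, $\binom yz=\prod_j\binom{y_j}{z_j}$, and $\po(z;\theta)=\prod_je^{-\theta_j}\theta_j^{z_j}/z_j!$. \emph{Absolute counts} of $A$ are observations from
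\[
P_{A,c}(z)=E\po(z;c\lambda W_A),\qquad z\in\{0,1,\dots\}^A.
\]
These are the counts that would be seen if every sample were sequenced with the same yield per organism and an expected depth of $cN$. Our aim is to produce $n$ observations from $P_{A,c}$ with $c$ close to 1.

\subsection{Tuning Parameters}
The procedure takes as input a bound $K\ge1$ on the abundances, a number $s$ of reference taxa, and a failure probability $0<\delta\le1/2$. Section 4.1 explains how $K$ and $s$ relate to the basis. Set
\begin{gather*}
L=\lceil\log(ns/\delta)\rceil,\quad m=\lfloor s/(L+1)\rfloor,\quad r=\lceil\lambda m/2\rceil,\quad H=\lceil2k\lambda K+2L\rceil,\\
\sigma=C_0\sqrt{L(K+\lambda^{-1})/m},\quad\gamma=100\sigma H,\quad n_0=\lfloor\gamma n/(4L+4)\rfloor.
\end{gather*}
Here and below, $C_0,C_1,C_2,C_3$ are sufficiently large absolute constants, chosen in this order. The number $\sigma$ is the accuracy to which $m$ reference taxa reveal the scale of a sample, and $\gamma$ is roughly the fraction of samples that will be replaced. Let $\cZ=\{z:|z|\le H\}$ and $M=|\cZ|\le(H+1)^k$.

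A \emph{panel} is a list $J=(J_1,\dots,J_s)$ of taxa drawn independently and uniformly, independently of the data. It is \emph{proper} if its entries are distinct and lie outside $A$. Its first $(L+1)m$ entries are split into consecutive groups $B_0,\dots,B_L$ of size $m$.

\subsection{Reference-Adjusted Resampling}
\emph{Step 1: Rarefaction.} In each sample, put the $N$ reads in random order and assign them the first $N$ arrival times of an independent Poisson process of rate $N$. Let $R$ be the vector of counts of the taxa in $A$ up to time $e^{-\sigma}$. For a group $B$, let $T_B$ be the arrival time of the $r$th read from $B$, and put
\[
\xi_B=\log(\lambda mT_B/r),
\]
with $\xi_B=0$ if there is no such read. If $n_0<C_2ML$, return the $n$ vectors $R$ and stop.

\emph{Step 2: Estimating a correction.} Divide the first $(L+1)n_0$ samples, called the pilot, into $n_0$ batches of size $L+1$. Consider one proper panel and one batch, whose samples carry superscripts $0,\dots,L$. Put
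\[
u_0=\xi_{B_0}^{(0)},\qquad u_l=\xi_{B_l}^{(0)}-\xi_{B_l}^{(l)},\quad l=1,\dots,L.
\]
For $z\in\cZ$, let
\[
F_z(u)=\binom{R^{(0)}}{z}e^{|z|u}(1-e^u)^{|R^{(0)}|-|z|},
\]
with $F_z=0$ unless $R^{(0)}\ge z$ componentwise, and define
\begin{equation}\label{eq:V}
V_z=\sum_{b=0}^L\frac{F_z^{(b)}(u_0)}{b!}\prod_{l=1}^b(u_l-u_0)-(1-\gamma)I(R^{(0)}=z),
\end{equation}
where $F_z^{(b)}$ is the $b$th derivative. Now draw $4L+1$ independent panels. For each panel, average $V_z$ over the batches, using the value 0 if the panel is not proper. Let $\tilde\nu(z)$ be the median of these averages, and set
\[
\hat\nu(z)=\tilde\nu(z)I\{\tilde\nu(z)>C_1\gamma L/n_0\}\quad(z\in\cZ),\qquad\hat\nu(z)=0\quad(z\notin\cZ).
\]

\emph{Step 3: Resampling.} Let $w=1-\gamma+\sum_z\hat\nu(z)$. Independently for $i=1,\dots,n$, set $\widehat Z_i=z$ with probability $\hat\nu(z)/w$. With the remaining probability $(1-\gamma)/w$, let $\widehat Z_i$ be the vector $R$ of the next unused sample outside the pilot, or 0 if none is left. Return $\widehat Z=(\widehat Z_1,\dots,\widehat Z_n)$.

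\medskip
The reasoning behind these steps is as follows. The law $Q$ of $R$ is within a factor $1\pm\gamma$ of the target. Hence $P_{A,c}=(1-\gamma)Q+\nu$ for a measure $\nu$ of mass $\gamma$, and only $\nu$ has to be learned. If $\log\bar W$ were known, $F_z(\log\bar W)$ would be unbiased for a probability under absolute sampling. Each $u_l$ measures $\log\bar W$, and for most panels the errors are independent of each other and of $W_A$. The expansion \eqref{eq:V} then removes the bias to order $L$. Its noise is only of order $\gamma$ times that of an empirical frequency. For this reason, a vanishing fraction of the data determines $\nu$ more accurately than $n$ observations can check.

\section{Theoretical Properties}
We state the assumptions in Section 4.1 and the results in Section 4.2. The letter $C$ denotes a constant that may change from line to line. It is absolute in Theorem \ref{thm:main} and its proof.

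\subsection{Assumptions}
Call a panel $J$ \emph{clean} if it is proper and the joint law of $W_A,W_{J_1},\dots,W_{J_s}$ is within $\delta/n$ in total variation of the product of these $s+1$ marginal laws.

\begin{condition}\label{cond:tail}
The basis satisfies $\sum_{j=1}^pE\{W_jI(W_j>K)\}\le\delta/n$.
\end{condition}

\begin{condition}\label{cond:sparse}
A random panel is clean with probability at least $7/8$.
\end{condition}

Condition \ref{cond:tail} concerns the upper tails only, so taxa may be arbitrarily rare or frequently absent. Condition \ref{cond:sparse} expresses sparsity. It holds for every law in $\mathcal D(p,d)$ with
\begin{equation}\label{eq:s}
s=\left\lfloor\sqrt{p/(12d+12)}\right\rfloor,
\end{equation}
provided that $k\le s$. Indeed, there are $ks+\binom s2\le3s^2/2$ pairs to check, and each is equal or adjacent with probability at most $(d+1)/p$. This calculation uses only the average degree and the degrees of the taxa in $A$, so hubs are permitted elsewhere.

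\subsection{Main Results}
\begin{theorem}[Simulation of absolute counts]\label{thm:main}
Suppose that Conditions \ref{cond:tail} and \ref{cond:sparse} hold and that
\begin{equation}\label{eq:eps}
\ve\equiv C_3(H+1)^{(k+1)/2}L^2\left(\frac{K+\lambda^{-1}}{s}\right)^{1/4}\le1.
\end{equation}
There is a constant $c\in[e^{-2\sigma},1]$, which does not depend on $A$, such that the output $\widehat Z$ of the procedure satisfies, for every set $\mathcal E$ of datasets,
\begin{equation}\label{eq:main}
e^{-\ve}P_{A,c}^{\otimes n}(\mathcal E)-C\delta\le\Pr(\widehat Z\in\mathcal E)\le e^{\ve}P_{A,c}^{\otimes n}(\mathcal E)+C\delta.
\end{equation}
In particular, the law of $\widehat Z$ is within $\ve+C\delta$ of $P_{A,c}^{\otimes n}$ in total variation.
\end{theorem}

The sample size enters \eqref{eq:eps} only through its logarithm and through the tail bound $K$. The output has as many samples as the input, and since $\sigma\le\ve$, almost no depth is lost. Condition \eqref{eq:eps} implies $M,L\le s\le p$, so the number of arithmetic operations is polynomial in $n$, $N$, and $p$. The form of \eqref{eq:main}, familiar from differential privacy (Dwork et al.\ 2006), preserves small probabilities and so permits union bounds over all sets $A$.

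In asymptotic statements, $n$ and $p$ tend to infinity together. We say that the absolute counts of $A$ \emph{can be simulated} over a class of bases if a single randomized procedure, applied to $Z_1,\dots,Z_n$, has an output whose total variation distance from $P_{A,c}^{\otimes n}$ tends to zero uniformly over the class. Here $c\ge1/2$ may depend on the law of the basis.

\begin{corollary}[Vanishing deficiency]\label{cor:lecam}
Fix $k$ and $\alpha,\eta>0$, and let $\lambda$ be bounded away from zero and infinity. The absolute counts of any $k$ taxa can be simulated, with $c\to1$, over the laws in $\mathcal D(p,d)$ in either of the following cases:
\begin{enumerate}
\item[(a)] $\max_jE\exp(\alpha W_j)\le C$ and $p/\{d(\log np)^{4k+22}\}\to\infty$;
\item[(b)] $\max_jE\exp\{\alpha(\log W_j)_+^2\}\le C$, $d\le p^{1-\eta}$, and $\log n=o(\log^2p)$.
\end{enumerate}
Consequently, for any loss with values in $[0,1]$, the risk of any rule based on the absolute counts is reproduced from the relative counts up to a uniform $o(1)$ term.
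\end{corollary}

Here and below $d\ge1$. The tail assumption in (b) is a one-sided form of the sub-Gaussian condition of Cao et al.\ (2019), and it covers zero-inflated log-normal bases. The next theorem shows that the two main restrictions cannot be removed by any method.

\begin{theorem}[Limits of simulation]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $6\le K\le\sqrt n$, $d\le p$, and $p/d=o(\lambda K)$. Then the absolute counts of two taxa cannot be simulated over the laws in $\mathcal D(p,d)$ with $\max_jW_j\le K$. If $K\le(\log n)/2$, this remains true under the further restriction $\max_jEe^{W_j}\le e^6$.
\item[(b)] Suppose that $\lambda=1$, $d=\lfloor p^{5/6}\rfloor$, and $n=o(\sqrt p)$. There is a class satisfying case (b) of Corollary \ref{cor:lecam} over which the absolute counts of all $p$ taxa cannot be simulated.
\end{enumerate}
\end{theorem}

By part (a), simulation fails for sub-exponential bases when $\lambda\asymp1$ and $p/d=o(\log n)$. Thus, when $p$ is at most polynomial in $n$, case (a) of Corollary \ref{cor:lecam} is sharp up to the power of the logarithm. Part (a) also shows that the requirement on $p/d$ must grow with the depth $\lambda$. The proof of part (b) exhibits a quantity for which absolute measurements do add information, namely the variance of the total load.

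\section{Application to Networks and Covariance Matrices}
Consider first the network of dependent pairs. If $W_i$ and $W_j$ are independent, so are their absolute counts. Take any test of independence that is valid for absolute counts, such as a permutation test, and apply it at level $\alpha/\binom p2$ to the output for each pair. If the conditions of Theorem \ref{thm:main} hold for all pairs, the familywise error rate is at most $e^{\ve}\alpha+Cp^2\delta$. For every pair, the power is within $\ve+C\delta$ of the power of the oracle.

For covariance estimation, define $\Omega=(\omega_{ij})$ by
\[
\omega_{ij}=\log\frac{E(W_iW_j)}{EW_i\,EW_j}.
\]
When $\log W$ is normal, $\Omega$ is its covariance matrix (Aitchison and Ho 1989), which is the parameter of Cao et al.\ (2019). Unlike the covariance of $\log W$, it remains defined in the presence of structural zeros.

Keep $p$ random reads from each sample, so that $\lambda=1$, and run the procedure for $A=\{i,j\}$. From the output, estimate the means of $z_i$, $z_j$, and $z_iz_j-I(i=j)z_i$ by the medians of $\lceil32\log p\rceil$ block averages. Let $\tilde\omega_{ij}$ be the logarithm of the ratio of the third estimate to the product of the first two, or 0 if this is undefined. Following Bickel and Levina (2008), put $\hat\omega_{ij}=\tilde\omega_{ij}I(|\tilde\omega_{ij}|>2\tau)$, where $\tau=C_4\sqrt{(\log p)/n}$.

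\begin{corollary}[Rate of convergence and support recovery]\label{cor:cov}
Fix $\eta\in(0,1)$. Suppose that the law of $W$ is in $\mathcal D(p,d)$ with $d\le p^{1-\eta}$, and that $N\ge p$, $n\le p^{1/\eta}$, and $\log p=o(n)$. Suppose also that $\min_{i,j}E(W_iW_j)\ge1/C$ and $\max_jEW_j^{\kappa}\le C$ for a sufficiently large $\kappa=\kappa(\eta)$. Take $K=p^{\eta/20}$, $\delta=p^{-4}$, $s$ as in \eqref{eq:s}, and $C_4$ sufficiently large. Then, with probability $1-O(p^{-2})$, we have $\max_{i,j}|\tilde\omega_{ij}-\omega_{ij}|\le\tau$ and, for all $0\le q<1$,
\[
\|\widehat\Omega-\Omega\|_2\le(3\tau)^{1-q}\max_i\sum_j|\omega_{ij}|^q,
\]
where $\|\cdot\|_2$ is the spectral norm and $0^0=0$. On the same event, every zero entry is estimated by zero, and every entry with $|\omega_{ij}|>3\tau$ receives the correct sign.
\end{corollary}

This is the rate for directly observed normal data, which is minimax optimal in the range studied by Cai and Zhou (2012). It is attained here with one read per taxon on average, and the term $d/p$ in \eqref{eq:coat} is absent. For example, when $n=p$ and $d=p^{0.9}$, the bound \eqref{eq:coat} is of order $p^{-0.1}$, while $\tau$ is of order $\sqrt{(\log p)/p}$.

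\section{Discussion}
Under sparse dependence, the unit-sum constraint does not asymptotically obstruct any question that can be answered from the absolute counts of a few taxa. It can obstruct questions about the community as a whole.

The scope of this conclusion should be kept in mind. Outside the log-normal model, a sparse dependency graph is a stronger assumption than a sparse covariance matrix. If the true abundances are a sparse basis multiplied by a common random factor, it is the sparse basis that is recovered, and no compositional data can reveal the factor. Condition \ref{cond:tail}, with $K$ small enough for \eqref{eq:eps}, excludes taxa that dominate the community, so their reads would first have to be thinned or removed. Finally, our exponents and constants are not optimized. We report no numerical study and do not claim that the stated tuning is suitable for datasets of current size.

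Two questions remain open. One is the exact growth of $p/d$ needed for simulation. The other is whether a single corrected table can serve all sets of $k$ taxa at once, since our procedure is run separately for each set.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{equation}{0}
\numberwithin{equation}{section}

\subsection{Proof of Theorem \ref{thm:ident}}
\emph{Sufficiency.} Let $W$ and $W'$ give the same law of $X$. Denote their laws by $\Pi$ and $\Pi'$ and their dependency graphs by $G$ and $G'$. Define
\[
\phi_A(t)=E\prod_{j\in A}W_j^{\mathrm it_j}I(W_j>0),
\]
and define $\phi'_A$ likewise. By Fourier inversion and inclusion--exclusion, the functions $\phi_U$ with $U\subset A$ determine the marginal law $\Pi_A$. If $\sum_jt_j=0$, the product is a function of $X$, so that
\begin{equation}\label{eq:plane}
\phi_A(t)=\phi'_A(t)\quad\text{whenever }\textstyle\sum_jt_j=0.
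\end{equation}
Since $EW_j<\infty$, the function $\phi_j$ extends continuously to the strip $-1\le\operatorname{Im}t\le0$ and analytically to its interior. By the reflection principle, such a function vanishes identically if it vanishes on a real interval. As $\phi_j(0)>0$, it follows that $\phi_j\ne0$ on a dense subset of $\mathbb R$.

Let $D$ be the complement of $G\cup G'$. Its minimum degree is at least $p-1-2d\ge(p-1)/2$, so it is connected. We claim that it contains a triangle. If $p\ge4d+3$, the minimum degree exceeds $p/2$, and the ends of any edge have a common neighbor. Otherwise $d$ is odd. Then $G\cup G'$ has no clique of size $2d+1$, because $G$ would be $d$-regular on this odd number of vertices. If $D$ had no triangle, its neighborhoods would be cliques of $G\cup G'$. This forces $p=4d+1$ and $D$ to be $2d$-regular. The neighborhoods of the ends of an edge would then be disjoint independent sets $U,V$ of size $2d$. Comparing the degree sums of $U$ and $V$, the remaining vertex $x$ has $d$ neighbors in each. A neighbor of $x$ in $U$ has $2d-1$ neighbors in $V$, one of which is adjacent to $x$. This contradiction proves the claim.

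Near zero, put $\psi_j=\phi'_j/\phi_j$. By \eqref{eq:plane}, $\psi_i(t)\psi_j(-t)=1$ for every edge of $D$. The three functions on a triangle therefore equal a common function $\psi$, with $\psi(t)\psi(-t)=1$. Applying \eqref{eq:plane} to the triangle gives $\psi(t+t')=\psi(t)\psi(t')$. Since $\psi$ is continuous and $\psi(-t)=\overline{\psi(t)}$, we get $\psi(t)=c^{\mathrm it}$ for some $c>0$. By connectedness, $\phi'_j(t)=c^{\mathrm it}\phi_j(t)$ near zero for all $j$, and by reflection this holds for all $t$. After rescaling, we may assume that all univariate marginals agree.

Now let $|A|=q$ with $2\le q\le k$, and assume that all marginals of smaller size agree. Suppose first that $A$ is disconnected in both graphs. Then $\Pi_A$ factorizes over a partition of $A$ into two parts, and $\Pi'_A$ factorizes over another. By the induction hypothesis, both factorize over the common refinement, with the same factors. Hence $\Pi_A=\Pi'_A$.

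We may thus assume that $A$ is connected in $G$. It suffices to find $l\notin A$ that is independent of $A$ under both laws. For then \eqref{eq:plane} gives $\{\phi_A(t)-\phi'_A(t)\}\phi_l(-\sum_jt_j)=0$ for all $t$, and $\phi_A=\phi'_A$ by density. A connected set of size $q$ has at most $b_q=q(d-2)+2$ outside neighbors, and $q+2b_q=q(2d-3)+4<p$. We exclude $A$ and its neighbors in $G$, and may still exclude $b_q$ further vertices.

If $A$ is connected in $G'$, we exclude its neighbors in $G'$ and are done. If it is not and $q=2$, we can do the same, since $2+b_2+2d=4d<p$. Suppose finally that $A$ is disconnected in $G'$ and $q\ge3$. We choose $l$ with no $G'$-edge to some union $A_1$ of $G'$-components of $A$, where $2\le|A_1|<q$. If some component has size at least 2, take it as $A_1$ and exclude its at most $b_q$ neighbors. If all components are singletons, exclude the vertices adjacent to at least $q-1$ of them; their number is at most $qd/(q-1)\le3d/2\le b_q$. Any remaining $l$ misses two singletons, which we take as $A_1$. With $A_2=A\setminus A_1$, the set $A_2\cup\{l\}$ has size less than $q$, so
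\[
\Pi'_{A\cup\{l\}}=\Pi'_{A_1}\otimes\Pi_{A_2\cup\{l\}}=\Pi'_{A_1}\otimes\Pi'_{A_2}\otimes\Pi'_l=\Pi'_A\otimes\Pi'_l.
\]
This completes the induction.

\emph{Necessity of the first bound.} Suppose that $p<4d+2+(-1)^d$. Split the taxa into two parts, each of size at most $2d+1$ if $d$ is even and at most $2d$ if $d$ is odd. The complete graph on either part is an edge-disjoint union of two graphs of degree at most $d$. For even $d$, use the circulant graphs on $2d+1$ vertices with steps $1,\dots,d/2$ and $d/2+1,\dots,d$. For odd $d$, use the complete bipartite graph on $d+d$ vertices and its complement. Let $v_j=\epsilon$ on one part and $v_j=-\epsilon$ on the other. Then $v\bone^T+\bone v^T=2\diag(v)+E_1+E_2$, where $E_1$ and $E_2$ are symmetric, with zero diagonal and at most $d$ nonzero entries per row. For small $\epsilon>0$, let $\log W$ and $\log W'$ be centered normal with covariance matrices $I+2\diag(v)+E_1$ and $I-E_2$. Their log-ratios have the same joint law, but $\Var(\log W_1)\ne\Var(\log W_1')$.

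\emph{Necessity of the second bound.} For $k=1$ the first bound is the larger, so let $2\le k\le p\le k+2b_k$. Take a path $A$ on $k$ vertices, and split the other vertices into sets $B$ and $B'$ of size at most $b_k$. Form $G$ from the path by joining each vertex of $B$ to one vertex of $A$, keeping all degrees at most $d$. Form $G'$ in the same way from the path and $B'$.

Let $f(y)=\prod_j(2\cosh^2y_j)^{-1}$. For a set $T$, write $\partial_T=\sum_{j\in T}\partial/\partial y_j$. Let $\Delta=\prod_{j\in A}\Delta_j$, where $\Delta_jg(y)=g(y-e_j)-g(y)$ and $e_j$ is the $j$th unit vector. The function $v\mapsto f(y+v\bone_T)/f(y)$ is analytic on the closed complex unit disk and bounded there uniformly in $y$. Cauchy's estimate and the bound $f(y-e_j)\le e^2f(y)$ give $|(\partial_T\Delta)^bf|\le C(p)\,b!\,(1+e^2)^{kb}f$. Hence, for small $|\epsilon|$,
\[
f_{T,\epsilon}=\sum_{b\ge0}\frac{\epsilon^b}{b!}(\partial_T\Delta)^bf
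\]
lies between $f/2$ and $3f/2$. It is a probability density with $Ee^{y_j}<\infty$ and characteristic function
\begin{equation}\label{eq:cf}
\hat f(t)\exp\Big\{-\mathrm i\epsilon\Big(\sum_{j\in T}t_j\Big)\prod_{j\in A}(e^{\mathrm it_j}-1)\Big\}.
\end{equation}
Let $\log W$ have density $f_{A\cup B,\epsilon}$ and $\log W'$ have density $f_{B',-\epsilon}$.

To see that $G$ and $G'$ are dependency graphs, let $t$ be supported on $U\cup V$, where $U$ and $V$ are disjoint with no edge between them. If $A\not\subset U\cup V$, the exponent in \eqref{eq:cf} vanishes. Otherwise the path lies in one set, say $U$. Then $V$ does not meet $T$, and the exponent depends only on $t_U$. In both cases \eqref{eq:cf} factorizes. The two characteristic functions agree when $\sum_jt_j=0$, so the compositions have the same law. The univariate marginals agree, which forces $c=1$, but the marginals on $A$ differ. \qed

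\subsection{Concentration Inequalities}
Throughout this subsection and the next, the conditions of Theorem \ref{thm:main} are in force. By \eqref{eq:eps} and Condition \ref{cond:sparse}, we have $M\le s\le p$, $m\ge s/(4L)$, and
\begin{equation}\label{eq:small}
\gamma ML^3\le200C_0\ve^2/C_3^2.
\end{equation}
In particular, $\sigma$ and $\gamma$ are smaller than any prescribed constant when $C_3$ is large. The constants $C$ below do not depend on $C_3$.

We first replace each $W_j$ by $\min(W_j,K)$. By Condition \ref{cond:tail}, this changes each of the two laws in \eqref{eq:main} by at most $\delta$ in total variation. Clean panels remain clean. We may thus assume that $0\le W_j\le K$, with $\bar\mu=E\bar W\in[1-1/p,1]$.

We next define idealized versions of the variables in Step 1. Extend the reads of a sample and their arrival times to infinite sequences. Given $W\ne0$, the taxa arrive as independent Poisson processes with rates $\lambda W_j/\bar W$. For a group $B$, let $\bar W_B$ be the average of $W_j$ over its $m$ entries. For a group of a proper panel, put $\Gamma_B=\lambda m\bar W_BT_B/\bar W$, with $T_B$ taken from the extended sequence. If $\bar W_B=0$, let $\Gamma_B$ instead be an independent gamma variable of shape $r$. Write $[x]=\max\{-\sigma,\min(x,\sigma)\}$, and define
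\[
a=[\log\bar W],\quad\zeta_B=[\log(\Gamma_B/r)]-[\log\bar W_B],\quad\xi_B^\circ=a+\zeta_B,\quad\theta=\lambda e^{-\sigma}W_A.
\]
If $|\log\bar W|\le\sigma$, let $R^\circ$ be the counts of $A$ up to time $e^{-\sigma}$ in the extended sequence. Otherwise draw $R^\circ$ afresh from $\po(\cdot\,;e^{-a}\theta)$. Given $W$ and a proper panel, $R^\circ$ has the law $\po(\cdot\,;e^{-a}\theta)$, the variables $\Gamma_{B_0},\dots,\Gamma_{B_L}$ are standard gamma of shape $r$, and all are independent.

\begin{lemma}\label{lem:couple}
With probability at least $1-C\delta$, we have $R=R^\circ$ and $\xi_B=\xi_B^\circ$ for all $n$ samples and all groups of the proper panels drawn in Step 2.
\end{lemma}

\begin{proof}
Put $t=\sigma/16$, so that $mt^2/K\ge C_0^2L/256$ and $1/p\le t$. We first show that $\bar W$ is concentrated. Let $B$ be the first group of an auxiliary random panel, and let $\bar\mu_B$ be the average of $EW_j$ over $B$. Let $\mathcal G$ be the event that the panel is clean and $|\bar\mu_B-\bar\mu|\le t$. Since $\Var(\bar\mu_B)\le K/m$, Chebyshev's inequality gives $\Pr(\mathcal G)\ge3/4$. For a fixed panel in $\mathcal G$, we have $\sum_{j\in B}\Var(W_j)\le2Km$. Bernstein's inequality under the product law then yields
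\[
\Pr(\mathcal G,\ |\bar W_B-\bar\mu_B|>t)\le2e^{-3L}+\delta/n.
\]
Now fix $W$ with $x=|\bar W-\bar\mu|>4t$. Over the choice of panel, $\bar W_B$ has mean $\bar W$ and variance at most $K(1+x)/m$. Hence $|\bar W_B-\bar W|\le x/2$ with probability at least $3/4$. Together with $\mathcal G$, this implies $|\bar W_B-\bar\mu_B|>t$. The displayed event thus has conditional probability at least $1/2$, and
\[
\Pr(|\bar W-\bar\mu|>4t)\le4e^{-3L}+2\delta/n.
\]

Given $W$ with $|\bar W-\bar\mu|\le4t$, Bernstein's inequality shows that a random group satisfies $|\bar W_B-\bar W|\le t$ with probability at least $1-2e^{-3L}$. In that case $|\log\bar W|\le\sigma$ and $|\log\bar W_B|\le\sigma$. The Chernoff bound gives
\[
\Pr\{|\log(\Gamma_B/r)|>\sigma\}\le2e^{-r\sigma^2/3}\le2e^{-3L}.
\]
The $N$th arrival time is $1/N$ times a gamma variable of shape $N\ge r$, so it exceeds $e^{-\sigma}$ with probability at least $1-2e^{-3L}$. Also, $\lambda m\ge C_0^2/\sigma^2$ is large, so $r\le0.6\lambda m$. On all these events, $T_B\le0.6e^{3\sigma}<e^{-\sigma}$. Thus every read that is needed is among the first $N$, and no clipping occurs. A union bound over the samples and the $(4L+1)(L+1)$ groups completes the proof, because $ne^{-L}\le\delta$.
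\end{proof}

By Lemma \ref{lem:couple}, it suffices to prove \eqref{eq:main} when the procedure is run on the idealized variables. We do so from now on and drop the superscript $\circ$. Define
\[
\bar a=Ea,\qquad c=e^{-\sigma-\bar a},\qquad P=P_{A,c},\qquad\nu=P-(1-\gamma)Q,
\]
where $Q$ is the law of $R$. Then $c\in[e^{-2\sigma},1]$ does not depend on $A$. Under both $P$ and $Q$, the sum $|z|$ is conditionally Poisson with mean at most $k\lambda K\le H/2$. Markov's inequality for $e^{|z|}$ gives
\begin{equation}\label{eq:tail}
\max\{P(\cZ^c),Q(\cZ^c)\}\le e^{2k\lambda K-H}\le e^{-2L}.
\end{equation}

\begin{lemma}\label{lem:V}
For every $z\in\cZ$, we have $|P(z)-Q(z)|\le\gamma Q(z)$, and hence $0\le\nu(z)\le2\gamma Q(z)$. Moreover, for every fixed clean panel,
\[
|V_z|\le2\gamma,\qquad E|V_z|\le2\gamma Q(z),\qquad|EV_z-\nu(z)|\le C\delta/n.
\]
\end{lemma}

\begin{proof}
Variables without a superscript refer to sample 0 of the batch. Put
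\[
g(v)=\po(z;e^v\theta)=g(0)\exp\{v|z|-(e^v-1)|\theta|\}.
\]
For complex $v$ with $|v|\le1$, the exponent has modulus at most $2H|v|$. Since $Q(z)=Eg(-a)$ and $P(z)=Eg(-\bar a)$, these probabilities are within a factor $e^{4\sigma H}$ of each other. This proves the first assertion.

We shall use the identity
\begin{equation}\label{eq:pois}
E\left\{\binom Rzx^{|R|-|z|}\,\Big|\,W\right\}=\po(z;e^{-a}\theta)\exp(xe^{-a}|\theta|),\qquad x\in\mathbb C,
\end{equation}
in which the series converges locally uniformly in $x$. The function
\[
\bar F(u)=\binom Rze^{|z|u}(e^u-1)^{|R|-|z|}
\]
equals $\pm F_z(u)$ and has nonnegative Taylor coefficients at zero. Also $\bar F(0)=F_z(0)=I(R=z)$. Let $U_z$ be the sum over $b$ in \eqref{eq:V}. Since $|u_0|\le3\sigma$ and $|u_l-u_0|\le9\sigma$,
\[
|U_z-I(R=z)|\le\bar F(3\sigma)-\bar F(0)+\sum_{b\ge1}\frac{\bar F^{(b)}(3\sigma)}{b!}(9\sigma)^b=\bar F(12\sigma)-\bar F(0).
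\]
If $R=z$, the right side is at most $24\sigma H$. If $R\ge z$ and $j=|R|-|z|\ge1$, then $\binom Rz\le(H+1)^j$, and the right side is at most $2(48\sigma H)^j\le\gamma$. In the remaining case it is zero. By \eqref{eq:pois}, its expectation is at most $(e^{24\sigma H}-1)Q(z)\le\gamma Q(z)$. As $V_z=U_z-I(R=z)+\gamma I(R=z)$, the bounds on $|V_z|$ and $E|V_z|$ follow.

It remains to bound the bias. Taking $x=1-e^u$ in \eqref{eq:pois} gives $E\{F_z(u)\mid W\}=g(u-a)$, and this identity may be differentiated in $u$. Write $\zeta_l=\zeta_{B_l}$, so that $u_0=a+\zeta_0$ and $u_l-u_0=\zeta_l-\xi_{B_l}^{(l)}-\zeta_0$. The variables $\xi_{B_l}^{(l)}$ come from distinct samples and have means $\bar a+E\zeta_l$. Integrating out these variables and $R$, we obtain
\begin{equation}\label{eq:EU}
EU_z=E\sum_{b=0}^L\frac{g^{(b)}(\zeta_0)}{b!}\prod_{l=1}^b(\zeta_l-E\zeta_l-\bar a-\zeta_0).
\end{equation}
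We have $|g|\le e^2$ on the disk $|v|\le1/H$, and $|\zeta_0|\le2\sigma\le1/(2H)$. By Cauchy's estimate, $|g^{(b)}(\zeta_0)|/b!\le e^2(2H)^b$. Each factor in the product is at most $7\sigma$ in absolute value, so the integrand in \eqref{eq:EU} is bounded by $C$.

This integrand no longer involves $a$. It is a function of $W_A$, $W_{J_1},\dots,W_{J_s}$, and the independent gamma variables. Since the panel is clean, passing to the product law changes \eqref{eq:EU} by at most $C\delta/n$. It also changes each $E\zeta_l$ by at most $4\sigma\delta/n$, and recentering the $\zeta_l$ accordingly costs at most
\[
\sum_{b\ge1}e^2(2H)^b\,b(7\sigma)^{b-1}\,4\sigma\delta/n\le C\delta/n.
\]
Under the product law, $\zeta_1,\dots,\zeta_L$ and $(W_A,\zeta_0)$ are independent, and the expectation becomes
\[
E\sum_{b=0}^L\frac{g^{(b)}(\zeta_0)}{b!}(-\bar a-\zeta_0)^b.
\]
This sum is a Taylor polynomial for $g(-\bar a)$, with remainder at most $\sum_{b>L}e^2(6\sigma H)^b\le Ce^{-L}\le C\delta/n$. The law of $W_A$ is unchanged, so $Eg(-\bar a)=P(z)$. Hence $|EU_z-P(z)|\le C\delta/n$, as required.
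\end{proof}

\begin{lemma}\label{lem:nu}
Suppose that $n_0\ge C_2ML$, and put $\beta=L/n_0$. With probability at least $1-C\delta$,
\begin{equation}\label{eq:nu}
|\hat\nu(z)-\nu(z)|\le C\gamma\min\{Q(z),\sqrt{Q(z)\beta}\}\quad\text{for all }z\in\cZ,
\end{equation}
where $C$ does not depend on $C_2$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, more than half of the $4L+1$ panels are clean, except with probability $e^{-L}$. Condition on the panels. For a clean panel, the values of $V_z$ in different batches are independent and identically distributed, and Lemma \ref{lem:V} gives $EV_z^2\le4\gamma^2Q(z)$. The definition of $n_0$ implies $\gamma\beta\ge1/n$, so the bias is at most $C\gamma\beta$. By Bernstein's inequality, the batch average is within
\[
C_*\gamma\{\sqrt{Q(z)\beta}+\beta\}
\]
of $\nu(z)$, except with probability $2e^{-3L}$, where $C_*$ is absolute. Since $2(4L+1)Me^{-3L}\le C\delta$, we may assume this for all clean panels and all $z\in\cZ$. The median $\tilde\nu(z)$ then satisfies the same bound.

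Take $C_1\ge2+2C_*$. If $Q(z)\le\beta$, then $\tilde\nu(z)\le C_1\gamma\beta$. Thus $\hat\nu(z)=0$, and the error is $\nu(z)\le2\gamma Q(z)$. If $Q(z)>\beta$, thresholding adds at most $C_1\gamma\beta$ to the error, because $\nu(z)\ge0$. The error is then at most $C\gamma\sqrt{Q(z)\beta}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first show that, apart from events of probability $C\delta$, the output is conditionally an independent sample from a law $\tilde P$ satisfying
\begin{equation}\label{eq:goal}
\tilde P(\cZ^c)\le e^{-2L},\qquad|\tilde P-P|\le C\gamma P\ \text{ on }\cZ,\qquad v\equiv\sum_{z\in\cZ}\frac{\{\tilde P(z)-P(z)\}^2}{P(z)}\le\frac{C\gamma ML^2}{n}.
\end{equation}
Cells with $P(z)=0$ are omitted from the sum.

If $n_0<C_2ML$, the output is a sample from $\tilde P=Q$. Lemma \ref{lem:V} gives $v\le C\gamma^2$, and the definition of $n_0$ gives $\gamma n\le CML^2$. Together with \eqref{eq:tail}, this proves \eqref{eq:goal}.

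Suppose that $n_0\ge C_2ML$, and condition on a pilot and panels for which \eqref{eq:nu} holds. The signed measure $\nu$ has total mass $\gamma$. By \eqref{eq:tail}, the Cauchy--Schwarz inequality, and $e^{-2L}\le1/n\le\gamma\beta$,
\begin{equation}\label{eq:w}
|w-1|\le\sum_{z\in\cZ}|\hat\nu(z)-\nu(z)|+e^{-2L}\le C\gamma\sqrt{M\beta}\le\gamma/4,
\end{equation}
where the last step uses $M\beta\le1/C_2$. Hence $(1-\gamma)/w\le1-\gamma/2$. By the Chernoff bound, at least $\gamma n/4$ of the outputs are drawn from $\hat\nu$, except with probability $e^{-\gamma n/16}\le e^{-L}$. The pilot has at most $\gamma n/4$ samples, so in this case the remaining samples do not run out. At a cost of $\delta$ in total variation, we may therefore give Step 3 an unlimited supply of independent draws from $Q$. Its outputs are then independent with law
\[
\tilde P=\frac{(1-\gamma)Q+\hat\nu}{w},\qquad\text{so that}\qquad\tilde P-P=\frac{(\hat\nu-\nu)+(1-w)P}{w}.
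\]
Now \eqref{eq:tail}, \eqref{eq:nu}, \eqref{eq:w}, and the bound $Q\le2P$ on $\cZ$ give the first two parts of \eqref{eq:goal}, as well as $v\le C\gamma^2M\beta$. Since $n_0\ge\gamma n/(8L+8)$, the third part follows.

We next pass to $n$ observations. Let $x=\tilde P/P-1$ on $\cZ\cap\{P>0\}$ and $x=0$ elsewhere, and put $h=\log(1+x)$. We have $|x|\le C\gamma\le1/2$, so $|h|\le2|x|$ and $|h-x|\le x^2$. Also $|E_Px|\le e^{-2L}$ and $E_Px^2=v$. Under either $P$ or $\tilde P$, it follows that $|Eh|\le Cv+e^{-2L}$ and $Eh^2\le Cv$. By Bernstein's inequality, under either product law and with probability at least $1-C\delta$, all observations $z_1,\dots,z_n$ lie in $\cZ$ and
\[
\Big|\sum_{i=1}^nh(z_i)\Big|\le C\big(nv+ne^{-2L}+\sqrt{nvL}+\gamma L\big)\le C\sqrt{\gamma ML^3}\le\ve.
\]
Here we used \eqref{eq:goal}, $ne^{-2L}\le1/s\le\gamma$, and \eqref{eq:small} with $C_3$ large. On this set of datasets, the ratio of $\tilde P^{\otimes n}$ to $P^{\otimes n}$ lies in $[e^{-\ve},e^{\ve}]$. Thus \eqref{eq:main} holds with $\tilde P^{\otimes n}$ in place of the law of $\widehat Z$. Averaging over the pilot and the panels, and restoring the events of probability $C\delta$ set aside above, completes the proof. \qed

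\subsection{Proof of Corollary \ref{cor:lecam}}
Take $\delta=1/n$ and $s$ as in \eqref{eq:s}, so that $L\le C\log(np)$. In case (a), Condition \ref{cond:tail} holds with $K=C\log(np)$, and $\ve^4\le C(\log np)^{2k+11}\sqrt{d/p}\to0$. In case (b), it holds with $K=\exp\{C\sqrt{\log(np)}\}=p^{o(1)}$, and $\ve^4\le p^{-\eta/2+o(1)}\to0$. The result now follows from Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
In each part we give two hypotheses, with a prior on the second if it is composite, under which the laws of the relative counts are $o(1)$ apart in total variation. We also give a test based on absolute counts that separates the hypotheses with vanishing error, uniformly in $c\ge1/2$. A simulation followed by this test would be a contradiction.

\emph{Part (a).} Divide taxa $3,\dots,p$ into $b=\lceil(p-2)/d\rceil$ blocks of size at most $d$. The taxa in a block share one abundance. The logarithms of the $b$ abundances are independent, with density $f(x)=\cos^2(\pi x/2)$ on $[-1,1]$. Since $b=o(\lambda K)$, the number $h=(b\lambda K)^{-1/4}$ satisfies $bh^2\to0$ and $\lambda Kh^2\to\infty$. Choose $t_n\to\infty$ with $t_n\le\sqrt n$ and $t_nbh^2\to0$.

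Independently of the blocks, let $(W_1,W_2)$ be in state $(K/2,0)$ with probability $t_n/n$, in state $(0,Ke^{-\vartheta}/2)$ with probability $t_n/n$, and in state $(0,0)$ otherwise. The hypotheses are $\vartheta=0$ and $\vartheta=h$. Rescaling to $E\bar W=1$ multiplies $W$ by a constant in $[1/4,2]$. Both laws then lie in $\mathcal D(p,d)$ and are bounded by $K$. If $K\le(\log n)/2$, then $Ee^{W_j}\le2$ for $j\le2$, while $W_j\le6$ for $j\ge3$.

The composition is determined by the state and the $b$ block log-abundances, the latter measured relative to taxon 1 or 2 when one of them is present. The hypotheses differ only in the second state, by a shift of $h$ in each of the $b$ coordinates. Since $\sqrt f$ is Lipschitz with bounded support, the squared Hellinger distance for $n$ samples is at most $Ct_nbh^2\to0$.

With probability tending to one, the first two states both occur. In the absolute counts, the first sample in each state gives a Poisson count with mean at least $\lambda K/C$, and hence with relative error $o_p(h)$. The log-ratio of the first positive counts of taxa 1 and 2 is therefore $\vartheta+o_p(h)$. Comparing it with $h/2$ gives the required test.

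\emph{Part (b).} Let $Y\sim N_p(0,I)$ and $h=\sqrt p/d$. Under the null hypothesis, $W_j=\exp(Y_j-1/2)$. Under the alternative indexed by a set $B$ of size $d$,
\[
W_j=c_p\exp\{Y_j-1/2+h\rho I(j\in B)\},
\]
where $\rho$ is an independent uniform sign, drawn anew in each sample, and $c_p\to1$ ensures $E\bar W=1$. These laws lie in $\mathcal D(p,d)$ and satisfy case (b) of Corollary \ref{cor:lecam}.

Give $B$ the uniform prior. The composition is equivalent to the projection of $\log W$ onto $\bone^\perp$. On that space, the projection is standard normal under the null and is shifted by $h\rho(\bone_B-d\bone/p)$ under the alternative. Let $B'$ be an independent copy of $B$, and put $O=|B\cap B'|-d^2/p$. The $\chi^2$-divergence for $n$ compositions satisfies
\[
1+\chi^2=E\cosh^n(h^2O)\le E\exp(nh^4O^2/2).
\]
Hoeffding's (1963) bound for sampling without replacement states that $Ee^{tO}\le e^{t^2d/8}$ for all real $t$. Integrating it over $t\sim N(0,nh^4)$ gives $1+\chi^2\le(1-nh^4d/4)^{-1/2}$. This tends to 1, because $nh^4d=np^2/d^3\to0$.

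Let $S=\sum_jW_j$, and let $T$ be the total of the absolute counts in a sample. Then $ET=cp$ and $\Var(T)=cp+c^2\Var(S)$. Under the null, $\Var(S)=(e-1)p$. Under each alternative,
\[
\Var(S)=c_p^2\{(e-1)(p-d+d\cosh2h)+d^2\sinh^2h\}=\{e+o(1)\}p.
\]
In both cases $(T-cp)/(c\sqrt p)$ has a bounded fourth moment. If $\bar T$ and $\hat v$ are the sample mean and variance of the totals, then $p(\hat v-\bar T)/\bar T^2$ tends in probability to $e-1$ under the null and to $e$ under the alternatives. This gives the required test. \qed

\subsection{Proof of Corollary \ref{cor:cov}}
The left side of Condition \ref{cond:tail} is at most $CpK^{1-\kappa}$, which is below $\delta/n$ when $\kappa$ is large. Condition \ref{cond:sparse} holds by \eqref{eq:s}. For $k\le2$ we have $\ve^4\le CK^7p^{-\eta/2}\log^8p\to0$, so Theorem \ref{thm:main} applies to every set $\{i,j\}$.

Under $P_{A,c}$, the three statistics have means $cEW_i$, $cEW_j$, and $c^2E(W_iW_j)$, and their variances are bounded. The means are bounded away from zero, since $EW_j^2\le(EW_j)^{2/3}(EW_j^4)^{1/3}$. By Chebyshev's inequality, a block average is within $C\sqrt{(\log p)/n}$ of its mean with probability at least $3/4$. By Hoeffding's inequality, the same holds for the median with probability at least $1-p^{-4}$. The constant $c$ cancels in the ratio, so the event $|\tilde\omega_{ij}-\omega_{ij}|>\tau$ has probability at most $3p^{-4}$ under $P_{A,c}^{\otimes n}$. By \eqref{eq:main}, its probability for the simulated data is $O(p^{-4})$. A union bound proves the entrywise claim.

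On that event, $|\hat\omega_{ij}-\omega_{ij}|\le\min(|\omega_{ij}|,3\tau)\le|\omega_{ij}|^q(3\tau)^{1-q}$. The spectral norm of a symmetric matrix is at most its largest absolute row sum, which gives the stated bound. The claims on zeros and signs follow from the same inequality. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Aitchison, J. (2003), \emph{The Statistical Analysis of Compositional Data}, Caldwell, NJ: Blackburn Press.

Aitchison, J., and Ho, C. H. (1989), ``The Multivariate Poisson-Log Normal Distribution,'' \emph{Biometrika}, 76, 643--653.

Axelrod, B., Garg, S., Han, Y., Sharan, V., and Valiant, G. (2024), ``On the Statistical Complexity of Sample Amplification,'' \emph{The Annals of Statistics}, 52; arXiv:2201.04315.

Axelrod, B., Garg, S., Sharan, V., and Valiant, G. (2020), ``Sample Amplification: Increasing Dataset Size Even When Learning Is Impossible,'' in \emph{International Conference on Machine Learning}; arXiv:1904.12053.

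Ben-Moshe, D. (2018), ``Identification of Joint Distributions in Dependent Factor Models,'' \emph{Econometric Theory}, 34, 134--165.

Bickel, P. J., and Levina, E. (2008), ``Covariance Regularization by Thresholding,'' \emph{The Annals of Statistics}, 36, 2577--2604.

Bonhomme, S., Jochmans, K., and Weidner, M. (2024), ``A Neyman-Orthogonalization Approach to the Incidental Parameter Problem in Likelihood Models,'' arXiv:2412.10304.

Brill, B., Amir, A., and Heller, R. (2022), ``Testing for Differential Abundance in Compositional Counts Data, With Application to Microbiome Studies,'' \emph{The Annals of Applied Statistics}, 16; arXiv:1904.08937.

Cai, T. T., and Zhou, H. H. (2012), ``Optimal Rates of Convergence for Sparse Covariance Matrix Estimation,'' \emph{The Annals of Statistics}, 40, 2389--2420.

Cao, Y., Lin, W., and Li, H. (2019), ``Large Covariance Estimation for Compositional Data via Composition-Adjusted Thresholding,'' \emph{Journal of the American Statistical Association}, 114, 759--772; arXiv:1601.04397.

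Dwork, C., Kenthapadi, K., McSherry, F., Mironov, I., and Naor, M. (2006), ``Our Data, Ourselves: Privacy via Distributed Noise Generation,'' in \emph{EUROCRYPT 2006}, pp.\ 486--503.

Evdokimov, K., and White, H. (2012), ``Some Extensions of a Lemma of Kotlarski,'' \emph{Econometric Theory}, 28, 925--932.

Friedman, J., and Alm, E. J. (2012), ``Inferring Correlation Networks From Genomic Survey Data,'' \emph{PLoS Computational Biology}, 8, e1002687.

Good, I. J., and Toulmin, G. H. (1956), ``The Number of New Species, and the Increase in Population Coverage, When a Sample Is Increased,'' \emph{Biometrika}, 43, 45--63.

He, Y., Liu, P., Zhang, X., and Zhou, W. (2021), ``Robust Covariance Estimation for High-Dimensional Compositional Data With Application to Microbial Communities Analysis,'' \emph{Statistics in Medicine}, 40; arXiv:2004.09018.

Hoeffding, W. (1963), ``Probability Inequalities for Sums of Bounded Random Variables,'' \emph{Journal of the American Statistical Association}, 58, 13--30.

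Koltchinskii, V., and Li, M. (2023), ``Functional Estimation in High-Dimensional and Infinite-Dimensional Models,'' arXiv:2310.16129.

Kotlarski, I. (1967), ``On Characterizing the Gamma and the Normal Distribution,'' \emph{Pacific Journal of Mathematics}, 20, 69--76.

Le Cam, L. (1964), ``Sufficiency and Approximate Sufficiency,'' \emph{The Annals of Mathematical Statistics}, 35, 1419--1455.

Li, Z., et al.\ (2021), ``IFAA: Robust Association Identification and Inference for Absolute Abundance in Microbiome Analyses,'' \emph{Journal of the American Statistical Association}, 116; arXiv:1909.10101.

Lin, H., Eggesb\o, M., and Peddada, S. D. (2022), ``Linear and Nonlinear Correlation Estimators Unveil Undescribed Taxa Interactions in Microbiome Data,'' \emph{Nature Communications}, 13, 4946.

Molstad, A. J., Ekvall, K. O., and Suder, P. M. (2024), ``Direct Covariance Matrix Estimation With Compositional Data,'' \emph{Electronic Journal of Statistics}, 18; arXiv:2212.09833.

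Vandeputte, D., et al.\ (2017), ``Quantitative Microbiome Profiling Links Gut Community Variation to Microbial Load,'' \emph{Nature}, 551, 507--511.

Zhang, S., Wang, H., and Lin, W. (2025), ``CARE: Large Precision Matrix Estimation for Compositional Data,'' \emph{Journal of the American Statistical Association}, 120; arXiv:2309.06985.
\par}

\end{document}
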